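# Faster and slower than expected escape for uniformly hyperbolic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the escape rate of a chaotic map averaged over the position of a hole of size $h$, and compare it with the naive estimate $-\ln(1-h)$. For piecewise linear maps with full branches of arbitrary slopes, we prove that the average over Markov holes is never smaller than the estimate. This settles a conjecture of Georgiou, Dettmann and Altmann. We then drop both linearity and the Markov property of the hole. For every volume preserving $C^2$ expanding map or Anosov diffeomorphism of a torus, and holes of any convex shape, the difference is $Kh^2+O(h^{2+\delta})$, where $K$ is an explicit sum over periodic orbits. For expanding circle maps $K$ is determined by the Ruelle zeta function at its leading pole. We show that $K>0$ for all linear maps, including the cat map, and give analytic maps of both types with $K<0$.

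**A chaotic system with a small hole loses trajectories at an exponential rate which varies irregularly as the hole is moved. One might hope that averaging over the position of the hole recovers the rate of a system that leaks evenly everywhere. It does so only to first order in the hole size. We show that the next order is decided by two competing effects. Returns to the hole come in clusters near periodic orbits, and this always raises the average rate. Correlations in the closed system can raise it or lower it. The second effect vanishes for linear maps of the torus, so escape from them is faster than expected. For nonlinear maps it can dominate and make escape slower than expected.**

## I. Introduction

A chaotic map becomes an open system once part of its phase space is declared to be a hole [1,2]. The escape rate $\gamma$ depends on the position of the hole as well as on its size $h$. To first order this dependence is well understood: $\gamma/h$ tends to one when the hole shrinks to an aperiodic point, and to a smaller constant at a periodic point [3–5]. The usual estimate for a finite hole ignores the position altogether:
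$$\bar\gamma=-\ln(1-h).\tag{1}$$

Georgiou, Dettmann and Altmann [6] averaged $\gamma$ over the $2^n$ Markov holes of the doubling map. From an expansion whose errors they did not bound, they obtained $\langle\gamma\rangle-\bar\gamma\approx\kappa h^2$ with $\kappa\approx1.3827$, and they conjectured that
$$\langle\gamma\rangle\ge\bar\gamma\tag{2}$$
for Markov holes of all sizes. They observed numerically that (2) persists for skewed maps and for non-Markov holes, and asked which systems satisfy it or its reverse.

Attarchi and Bunimovich [7] later used Jensen's inequality to show that $\langle\gamma\rangle\ge-\ln\langle\lambda\rangle$, where $\lambda=e^{-\gamma}$. The right side still contains the unknown eigenvalues $\lambda$, and they compared it with $\bar\gamma$ only through numerical tables. Second order expansions for individual holes are given in Refs. [8–11]. They typically contain a term $h^2\ln h$, and for general positions the correction can be much larger [9].

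Here we prove two results about the average. The first is that, for piecewise linear maps with $s$ full branches of any slopes and Markov holes of any level $n\ge2$,
$$\langle\gamma\rangle\ \ge\ -\ln\langle\lambda\rangle\ \ge\ \bar\gamma+\frac{h^2}{75s^2},\qquad h=s^{-n}.\tag{3}$$
This proves the conjecture of Ref. [6], its skewed version, and the inequality tabulated in Ref. [7]. The second is that, for smooth volume preserving hyperbolic maps of a torus of any dimension and a convex hole at a uniformly random position,
$$\langle\gamma\rangle=\bar\gamma+Kh^2+O(h^{2+\delta}),\qquad\delta>0,\tag{4}$$
with $K$ given by Eq. (9) below. Whenever $K\neq0$, its sign answers the question of Ref. [6] for all small holes, and we will see that both signs occur.

Section II contains the definitions and the known facts that we use. In Sec. III we prove (3) and (4). In Sec. IV we evaluate $K$ for linear maps and circle maps, and in Sec. V we construct maps that violate (2). We conclude in Sec. VI.

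## II. Formalities and background

Let $f$ preserve the Lebesgue probability measure $m$. The survival probability $P(t)$ is the measure of the points $y$ for which $y,fy,\dots,f^{t-1}y$ all avoid the hole. The escape rate is the limit of $-t^{-1}\ln P(t)$. The existence of this limit is a delicate matter for general holes [12], so every statement about $\gamma$ below is made for both the upper and the lower limit.

Our first class of maps is defined by cutting $[0,1]$ into $s\ge2$ intervals of lengths $q_1,\dots,q_s$ and mapping each one affinely onto $[0,1]$. It includes the skewed doubling and tent maps. The symbols of an itinerary are independent, and a word $w$ of length $n$ labels a Markov hole of size $h_w=q_{w_1}\cdots q_{w_n}$. As in Refs. [6,7], we put $\langle\gamma\rangle=\sum_wh_w\gamma_w$ and $\langle\lambda\rangle=\sum_wh_w\lambda_w$, and we use the mean size $h=s^{-n}$ in (1).

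For $1\le p<n$, let $c_p(w)=q_{w_{n-p+1}}\cdots q_{w_n}$ if $w$ has period $p$, and $c_p(w)=0$ otherwise. Let $c_0=1$. The autocorrelation formula of Guibas and Odlyzko [13], in the weighted form of Ref. [14, Prop. 2.4], states that $u_w=1-\lambda_w\in(0,1)$ is the smallest positive solution of
$$F_w(u):=\sum_{p=0}^{n-1}c_p(w)\,u(1-u)^{n-1-p}=h_w.\tag{5}$$

Our second class consists of the $C^2$ maps of $\mathbb T^D=\mathbb R^D/\mathbb Z^D$ which preserve $m$ and are either expanding or Anosov diffeomorphisms. Fix a compact convex set $B\subset\mathbb R^D$ of unit volume containing the origin. The holes are $H_x=x+rB$, of size $h=r^D$, and $\langle\gamma\rangle=\int\gamma(H_x)\,dx$. Constants $C$, and those implied by $O(\cdot)$, depend only on $f$ and $B$. We use two standard facts [15–17], which hold with some $\theta\in(0,1)$.

(i) *Hyperbolicity.* The stable and unstable subspaces have uniformly bounded projections, and $\|Df^j|_{E^s}\|,\|Df^{-j}|_{E^u}\|\le C\theta^j$. (For expanding maps $E^s=0$.) The map is expansive. By the closing lemma, if $|f^ky-y|\le\epsilon$ with $\epsilon$ small, there is $a\in\operatorname{Fix}f^k$ with $|f^iy-f^ia|\le C\epsilon$ for $0\le i\le k$.

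(ii) *Coding.* The system $(f,m)$ is a factor of a mixing subshift of finite type with a Gibbs measure $\nu$. A cylinder of depth $M$, which fixes the symbols with indices $|i|\le M$, has an image of diameter at most $C\theta^M$. If $U$ depends on symbols with indices $\le i$ and $U'$ on symbols with indices $\ge i+j$, where $j\ge1$, then
$$|\nu(U\cap U')-\nu(U)\nu(U')|\le C\theta^j\nu(U)\nu(U').\tag{6}$$

The *inner* and *outer approximations* of depth $M$ of a convex set are the unions of the cylinders whose images lie in the set, or meet it, respectively. Their difference is mapped into the $C\theta^M$-neighbourhood of the boundary of the set.

We now define $K$. For $a\in\operatorname{Fix}f^k$ put
$$\omega_k(a)=\frac1{|\det(I-Df^k(a))|},\qquad T_k=\sum_{a\in\operatorname{Fix}f^k}\omega_k(a).\tag{7}$$
The $T_k$ are the flat traces of periodic orbit theory, and $T_k\to1$ is the Hannay–Ozorio de Almeida sum rule [18,19]. For a hyperbolic matrix $A$ put
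$$Q_j=\{(c,v)\in\mathbb R^{2D}:\ v,A^jv\in c+B\},\qquad\Delta_B(A)=\sum_{j\ge1}|Q_j|-\Big|\bigcup_{j\ge1}Q_j\Big|,\tag{8}$$
where $|\cdot|$ denotes volume. The substitution $(c,v)\mapsto(v-c,A^jv-c)$ gives $|Q_j|=|\det(I-A^j)|^{-1}$. The sets $Q_1$ and $Q_2$ share an open set near $v=0$, so
$$0<\Delta_B(A)\le\sum_{j\ge2}|Q_j|.$$
Write $p(a)$ for the least period of a periodic point $a$, and $A_a=Df^{p(a)}(a)$. Then
$$K=\sum_{k\ge1}(1-T_k)+\sum_{a\ \mathrm{periodic}}\Delta_B(A_a).\tag{9}$$
We will see that both series converge exponentially fast in the period.

## III. Main results

### A. Markov holes of all sizes

Let $n\ge2$ and $\ell=1-h$, and note that $nh\le1/2$. For $0\le j<n$, the function $u(1-u)^j$ is concave and increasing on $[0,1/(j+1)]$ and decreasing on the rest of $[0,1]$. It therefore lies below its tangent at $u=h$ on all of $[0,1]$. Define
$$X_w=F_w(h),\qquad Y_w=F_w'(h)=\sum_{p=0}^{n-1}c_pb_p,\qquad d_w=h_w-X_w,$$
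where $b_p=\ell^{\,n-2-p}(1-(n-p)h)\in(0,1]$. Equation (5) then gives
$$u_w-h\ge d_w/Y_w.\tag{10}$$

A word of period $p$ is determined by its last $p$ letters, which are arbitrary. Hence $\sum_wc_p(w)=1$ for $1\le p<n$, and
$$\sum_wX_w=\ell^{\,n-1}+h\sum_{p=1}^{n-1}\ell^{\,n-1-p}=1,\qquad\text{so}\qquad\sum_wd_w=0.\tag{11}$$
Set $\tau=h\ell/(1-nh)$. A term by term calculation gives
$$e_w:=\tau Y_w-X_w=\tau h\sum_{p=1}^{n-1}\frac{p\,c_pb_p}{1-(n-p)h}\ge0.\tag{12}$$
Since $h_w=d_w-e_w+\tau Y_w$, Eqs. (10) and (11) imply
$$1-h-\langle\lambda\rangle=\sum_wh_w(u_w-h)\ge\sum_w\frac{d_w(d_w-e_w)}{Y_w}.\tag{13}$$
We will bound the total of the negative terms in (13), and show that a single positive term outweighs it.

*The negative terms.* Each term is at least $-e_w^2/(4Y_w)$. Applying the Cauchy–Schwarz inequality to (12), and using $b_p\le1$ and $\sum_wc_p=1$, we find
$$\sum_w\frac{e_w^2}{4Y_w}\le\beta\,\frac{h^2}{s^2},\qquad\beta=\frac{s^2\tau^2}{4(1-(n-1)h)^2}\sum_{p=1}^{n-1}p^2.\tag{14}$$
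For fixed $n$, $\beta$ is largest at $s=2$. For $n=3$ this gives $\beta\le49/180$. For $n\ge4$ we have $nh\le1/4$, so $\beta\le(4/3)^4\,4^{-n}\sum_{p<n}p^2\le14/81$.

For $n=2$ we use the exact values $e_w=h^2c_1/(1-2h)$ and $Y_w=1-2h+c_1$. Since $c_1/Y_w\le1/(2-2h)$, the sum in (14) is at most
$$\frac{h^4}{8(1-2h)^2(1-h)}\le\frac{h^2}{6s^2}.$$

*A positive term.* Let $w$ be the constant word in the least likely letter, whose probability is $q\le1/s$. The ratio $h_w/X_w=q^n/\big(h\sum_pq^p\ell^{\,n-1-p}\big)$ increases with $q$, so
$$\frac{h_w}{X_w}\le\frac1S,\qquad S=\sum_{p=0}^{n-1}s^{-p}\ell^{\,n-1-p}.$$
For $n=2$ we have $S=1+s^{-1}-s^{-2}$. For $n\ge3$, Bernoulli's inequality applied to the first three terms gives
$$S\ge1+\frac1s+\frac1{s^2}-\frac{7n-11}{4s^n}\ge1+\frac1s+\frac1{s^2}-\frac5{2s^3}\ge1+\frac7{8s}.$$
In both cases $S>1$, so $X_w>h_w$. Using $\tau Y_w\ge X_w\ge h\ell^{\,n-1}$, the term of (13) belonging to $w$ is
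$$(X_w-h_w)\Big(\tau-\frac{h_w}{Y_w}\Big)\ge\tau X_w\Big(1-\frac{h_w}{X_w}\Big)^2\ge\frac{h^2\ell^{\,n}}{1-nh}\Big(1-\frac1S\Big)^2.\tag{15}$$

Now $\ell^{\,n}\ge1-nh$. For $n\ge3$ we have $1-1/S\ge3/(5s)$, so (15) is at least $\frac9{25}h^2/s^2$. For $n=2$ we have $s(1-1/S)=(s^2-s)/(s^2+s-1)$. The right side of (15) then equals $\frac9{50}h^2/s^2$ when $s=2$, and is at least $\frac{36}{121}h^2/s^2$ when $s\ge3$.

Both $\frac9{25}-\frac{49}{180}$ and $\frac9{50}-\frac16$ are at least $\frac1{75}$. Together with Jensen's inequality, used as in Ref. [7], this gives our first main result:

*For every piecewise linear map with $s\ge2$ full branches and every $n\ge2$,*
$$\langle\lambda\rangle\le1-h-\frac{h^2}{75s^2},\qquad\text{and hence}\qquad\langle\gamma\rangle\ge\bar\gamma+\frac{h^2}{75s^2}.\tag{16}$$

For $n=1$ we have $\langle\lambda\rangle=1-\sum_iq_i^2\le1-h$, so (2) holds at every level. Only the symbolic dynamics was used, so the result also covers the baker and logistic maps with the holes of Ref. [6].

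### B. Small hole asymptotics

We turn to the second class of maps, where there is no analogue of (5). We first express $\gamma$ through the probability of an early return. Discounting early returns in this way is familiar from hitting time statistics [20,21]. What we need here is an error which, after averaging, is smaller than $h^2$.

Let $I_0,I_1,\dots$ be a stationary sequence of zeros and ones with $\mathbb P(I_0=1)=h$. Suppose that for some integer $g\ge1$,
$$|\mathbb P(U\cap U')-\mathbb P(U)\mathbb P(U')|\le h^2\,\mathbb P(U)\mathbb P(U')\tag{17}$$
whenever $U$ depends on times $\le t$ and $U'$ on times $\ge t+g$. Put $G=2g$ and assume $G^2h\le1/100$. Let $W$ be the event that $I_0=1$ and $I_k=1$ for some $1\le k\le G$, and let $R=\mathbb P(W)$.

Write $N[i,j]$ for the event that $I_i=\dots=I_j=0$. Put $P(t)=\mathbb P(N[0,t-1])$ and $u_t=1-P(t+1)/P(t)$. By stationarity,
$$u_tP(t)=\mathbb P(I_0=1,\ N[1,t]).$$

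We first show by induction that $u_t\le2h$. For $t<g$ this follows from $P(t)\ge1-gh$. For $t\ge g$, we replace $N[1,t]$ by $N[g,t]$ and use (17) to get
$$u_t\le h(1+h^2)\frac{P(t-g+1)}{P(t)}\le h(1+h^2)(1-2h)^{-g}\le2h.$$
Consequently
$$P(t-j)/P(t)=1+O(Gh),\qquad0\le j\le3G\le t.\tag{18}$$

For $t\ge3G$ we have the exact identity
$$u_tP(t)=\mathbb P(I_0=1,\ N[G+1,t])-\mathbb P(W\cap N[G+1,t]).$$
By (17), the first term is $h(1+O(h^2))P(t-G)$. In the second term we replace $N[G+1,t]$ by $N[2G,t]$, which gives $R(1+O(Gh))P(t)$ by (17) and (18). The error in this replacement is at most
$$\sum_{j=1}^G\ \sum_{k=G+1}^{2G-1}\mathbb P(I_0=I_j=I_k=1,\ N[3G,t]).$$

In each summand, one of the gaps $j$ and $k-j$ is at least $g$. Call the other gap $l$. Two applications of (17), together with (18), bound the summand by $O(h)\,\mathbb P(I_0=I_l=1)\,P(t)$. The probability here is at most $R$ if $l\le G$, and at most $2h^2$ otherwise. Therefore
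$$u_t=h\,\frac{P(t-G)}{P(t)}-R+O\big(G^2h(R+h^2)\big).\tag{19}$$

In particular $u_t=h+O(R+Gh^2)$. For $t\ge4G$ this improves (18) to
$$\frac{P(t-G)}{P(t)}=\prod_{i=1}^G(1-u_{t-i})^{-1}=1+Gh+O(GR+G^2h^2).$$
We substitute this in (19), expand $-\ln(1-u_t)$ and average over $t$. The result is
$$\gamma=\bar\gamma+Gh^2-R+O\big(G^2h(R+h^2)\big),\tag{20}$$
with an absolute constant in the error term.

To apply this to $H_x$, take its inner and outer approximations of a depth $M=O(|\ln r|)$ large enough that their measures are $h+O(h^3)$. By (6), the visits to either approximation satisfy (17) with $g=\lceil C_0|\ln r|\rceil$, provided that $C_0$ is large. The approximations change $R$ by $O(Gh^3)$, and $\gamma$ is monotone in the hole. Hence *for small $r$, Eq. (20) holds for $H_x$, uniformly in $x$, with*
$$R=R(x)=m\Big(H_x\cap\bigcup_{k=1}^Gf^{-k}H_x\Big).$$

### C. Close returns and periodic orbits

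To average $R(x)$ we need to describe the points that return close to themselves, uniformly in the return time $k$. For any point $y$, define an operator on $(\mathbb R^D)^k$ by
$$(\mathcal J_yv)_i=Df(f^iy)v_i-v_{i+1},\qquad0\le i<k,\quad v_k=v_0.$$
Block elimination gives $|\det\mathcal J_y|=|\det(I-Df^k(y))|$, as in Hill's formula [22].

If $a\in\operatorname{Fix}f^k$, we can invert $\mathcal J_a$ by summing stable components forwards and unstable components backwards along the orbit. By (i), the inverse is a sum of cyclic shifts multiplied by block diagonal operators with geometrically decaying norms. It is thus bounded in $\ell^1$, $\ell^2$ and $\ell^\infty$, uniformly in $a$ and $k$.

With $f^iy=f^ia+v_i$ for $0\le i<k$, the equation $f^ky-y=\xi$ becomes
$$\mathcal J_av+\mathcal N(v)=(0,\dots,0,\xi).$$
Here $|\mathcal N(v)_i|\le C|v_i|^2$, and $\mathcal N$ has Lipschitz constant $C\epsilon_1$ on the ball $\|v\|_\infty\le\epsilon_1$. Fix a small $\epsilon_1$ and then a smaller $\epsilon_0$, both independent of $a$ and $k$. For $|\xi|\le\epsilon_0$, the contraction principle gives a unique solution in this ball, which is $C^1$ in $\xi$. It satisfies $\|v\|_1\le C|\xi|+C\epsilon_1\|v\|_1$, and hence $\|v\|_1\le C|\xi|$.

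Call the resulting point $y_a(\xi)$. By the closing lemma and expansivity, every solution of $f^ky-y=\xi$ equals $y_a(\xi)$ for exactly one $a\in\operatorname{Fix}f^k$.

For $y=y_a(\xi)$, the difference $\mathcal J_y-\mathcal J_a$ is block diagonal, with trace norm $O(\|v\|_1)$. Since $|\det(I+Z)-1|\le e^{\|Z\|_{\rm tr}}-1$ for any matrix $Z$, we get $\det\mathcal J_y/\det\mathcal J_a=1+O(|\xi|)$. We have shown that
$$\sum_{i<k}|f^iy_a(\xi)-f^ia|\le C|\xi|,\qquad|\det\partial_\xi y_a|=\omega_k(a)\big(1+O(|\xi|)\big).\tag{21}$$

#### 1. Single returns

Let $E$ be a convex set of diameter $\epsilon\le\epsilon_0$, and let $E_x=x+E$. For fixed $y$, the set of $x$ with $y,f^ky\in E_x$ has volume $|E\cap(E-\xi)|$, where $\xi=f^ky-y$. The integral of this volume over $\xi$ is $|E|^2$. Changing variables by (21) therefore gives
$$\int m(E_x\cap f^{-k}E_x)\,dx=T_k\,|E|^2\,(1+O(\epsilon)).\tag{22}$$

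For large $k$, take $E$ to be a ball of diameter $\epsilon=\theta^{k/6}$. Its approximations of depth $\lfloor k/3\rfloor$ have relative error $O(\epsilon)$. By (6), the left side of (22) is then $|E|^2(1+O(\epsilon))$. This recovers the sum rule in the form
$$T_k=1+O(\theta^{k/6}).\tag{23}$$

Let $T_k'$ be the part of $T_k$ that comes from points with $p(a)<k$. If $p(a)=p$, each eigenvalue of $A_a$ has modulus at most $\theta^p$ or at least $\theta^{-p}$, and at least one is of the second kind. Thus $\omega_{jp}(a)\le C\theta^{(j-1)p}\omega_p(a)$, and
$$T_k'\le C\sum_{p\le k/2}\theta^{k-p}\,T_p\le C\theta^{k/2}.\tag{24}$$
Since $\sum_a\Delta_B(A_a)\le\sum_kT_k'$, both series in (9) converge.

#### 2. Double returns

For $1\le j<k$ let
$$V(\epsilon)=\{y:\ |f^jy-y|\le\epsilon,\ |f^ky-y|\le\epsilon\}.$$
We bound its measure first at scales where mixing applies, and then transfer the bound to smaller scales.

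Suppose that $\epsilon$ is small and $\epsilon\ge\theta^{k/6}$. Let $E_x$ be the ball of radius $2\epsilon$ about $x$. If $y\in V(\epsilon)$ and $|x-y|\le\epsilon$, then $y,f^jy,f^ky\in E_x$. Hence
$$\epsilon^Dm(V(\epsilon))\le C\int m(E_x\cap f^{-j}E_x\cap f^{-k}E_x)\,dx.$$
The outer approximation of $E_x$ of depth $\lfloor k/6\rfloor$ is mapped into a concentric ball $E_x'$ of radius $C\epsilon$. One of the gaps $j$ and $k-j$ is at least $k/2$, and we call the other $l$. By (6), the integrand is at most $Cm(E_x')\,m(E_x'\cap f^{-l}E_x')$. Equations (22) and (23) then give $m(V(\epsilon))\le C\epsilon^{2D}$.

Now let $\rho\le\epsilon$. Let $\mathcal S$ be the set of $a\in\operatorname{Fix}f^k$ such that $y_a(\xi)\in V(\rho)$ for some $|\xi|\le\rho$. By (21),
$$m(V(\rho))\le C\rho^D\sum_{a\in\mathcal S}\omega_k(a).$$
Each $a\in\mathcal S$ has $|f^ja-a|\le C\rho$. The disjoint sets $\{y_a(\xi):|\xi|\le\epsilon\}$ with $a\in\mathcal S$ therefore lie in $V(C\epsilon)$, and so
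$$\epsilon^D\sum_{a\in\mathcal S}\omega_k(a)\le Cm(V(C\epsilon))\le C\epsilon^{2D}.$$
Choosing $\epsilon=\max(\rho,\theta^{k/6})$, we obtain for all small $\rho$ and large $k$
$$m(V(\rho))\le C\rho^D\big(\rho^D+\theta^{k/6}\big).\tag{25}$$

### D. The average escape rate

Let $\Omega_k=\{(x,y):\ y,f^ky\in H_x\}$, so that $\int R(x)\,dx=|\bigcup_{k\le G}\Omega_k|$. Define the overcount
$$\mathcal O_L=\sum_{k\le L}|\Omega_k|-\Big|\bigcup_{k\le L}\Omega_k\Big|.$$
By (22), $|\Omega_k|=T_kh^2(1+O(r))$. In particular $\int R\,dx=O(Gh^2)$. Averaging (20) thus gives
$$\langle\gamma\rangle-\bar\gamma=h^2\sum_{k\le G}(1-T_k)+\mathcal O_G+O(Grh^2+G^3h^3).\tag{26}$$
It remains to evaluate $\mathcal O_G$.

Choose $\Gamma\ge2$ with $\|Df^k\|,\|D^2f^k\|\le\Gamma^k$ for all $k\ge1$, and put
$$L=\Big\lfloor\frac{|\ln r|}{(4D+4)\ln\Gamma}\Big\rfloor.$$
We may assume that $L\le G$, by increasing $C_0$. For $j<k$ we have $|\Omega_j\cap\Omega_k|\le h\,m(V(r\operatorname{diam}B))$, so (25) shows that late returns hardly contribute:
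$$0\le\mathcal O_G-\mathcal O_L\le\sum_{L<k\le G}\ \sum_{j<k}|\Omega_j\cap\Omega_k|\le Ch^2\big(G^2h+L\theta^{L/6}\big).\tag{27}$$

For returns up to time $L$ we linearize the map. By expansivity, distinct points of $\operatorname{Fix}f^k$ are at least $C^{-1}\Gamma^{-k}$ apart. Suppose that $a$ and $a'$ have periods $j,k\le L$ and that $|a-a'|<(2C)^{-1}\Gamma^{-2L}$. Then $|f^ja'-a'|\le2\Gamma^L|a-a'|<C^{-1}\Gamma^{-L}$. Both $f^ja'$ and $a'$ lie in $\operatorname{Fix}f^k$, so they coincide. Now $a$ and $a'$ both lie in $\operatorname{Fix}f^j$, so $a=a'$. The points with $p(a)\le L$ are therefore $(2C)^{-1}\Gamma^{-2L}$-separated, and there are $O(\Gamma^{2DL})$ of them.

If $(x,y)\in\Omega_k$, then by (21) both $x$ and $y$ lie within $C_1r$ of a point of $\operatorname{Fix}f^k$, for some constant $C_1$. Since $r\Gamma^{2L}\to0$, these neighbourhoods are disjoint for different periodic points with $p(a)\le L$. For $k\le L$, the neighbourhood of $a$ meets $\Omega_k$ only if $p(a)$ divides $k$.

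In the neighbourhood of $a$ we put $x=a+rc$ and $y=a+rv$, a substitution with Jacobian $h^2$. For $p=p(a)$ and $jp\le L$,
$$f^{jp}y=a+r\big(A_a^jv+O(r\Gamma^L)\big).$$
By (i), $\|(A_a^j-I)^{-1}\|\le C$. For large $C_1$, the sets $Q_j$ of the matrix $A_a$ therefore lie inside the rescaled neighbourhood. There $\Omega_{jp}$ differs from $Q_j$ only where $A_a^jv-c$ is within $O(r\Gamma^L)$ of $\partial B$. Integrating first over $c$ shows that this set has volume $O(r\Gamma^L)$. Summed over $a$ and $j$, these errors total $O(Lr\Gamma^{(2D+1)L})=O(r^{1/2})$.

Thus, up to $O(r^{1/2})$, the ratio $\mathcal O_L/h^2$ is the sum over $p(a)\le L$ of the expression for $\Delta_B(A_a)$ in (8), truncated at $j\le L/p(a)$. The truncation changes each term by at most $\sum_{j>L/p(a)}|Q_j|$. Removing it and restoring the points with $p(a)>L$ costs at most $\sum_{k>L}T_k'$. By (24),
$$\mathcal O_L=h^2\Big[\sum_a\Delta_B(A_a)+O\big(r^{1/2}+\theta^{L/2}\big)\Big].\tag{28}$$

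Both $L$ and $G$ are comparable to $|\ln r|$. Combining (23) and (26)–(28), we reach our second main result:

*Let $f$ be a volume preserving $C^2$ expanding map or Anosov diffeomorphism of $\mathbb T^D$, and let $B$ be a compact convex set of unit volume. There is $\delta>0$ such that the upper and lower escape rates, averaged over the holes $x+h^{1/D}B$, both satisfy*
$$\langle\gamma\rangle=-\ln(1-h)+Kh^2+O(h^{2+\delta})\qquad(h\to0),$$
*where $K$ is given by Eq. (9).*

The terms of order $h^2\ln h$ cancel in the average. This was noticed in Ref. [6] for Markov holes of the doubling map, and we now see that it is a consequence of the sum rule (23).

## IV. Applications to particular maps

### A. Linear maps and the cat map

If $f$ is given by an integer matrix $A$, then $f^k$ has exactly $|\det(I-A^k)|$ fixed points, so $T_k=1$. Only the positive sum in (9) survives. Therefore *for every hyperbolic toral automorphism or linear expanding map, and every convex hole shape, $\langle\gamma\rangle>\bar\gamma$ for all sufficiently small $h$.*

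As an example, take the cat map $A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, and let $B$ be a parallelogram with sides along the eigenvectors. Each eigen-coordinate of $A^jv$ is monotone in $j$, so $Q_j\subset Q_1$ for every periodic point. Hence
$$K=\sum_kT_k'=\frac15+\frac1{16}+\frac19+\frac1{121}+\frac1{16}+\cdots,$$
where $T_k'$ is now the fraction of the points of $\operatorname{Fix}f^k$ whose least period is less than $k$.

### B. Expanding circle maps

Let $f$ be any orientation preserving $C^2$ expanding circle map. Its invariant density is positive and $C^1$ [23], so a $C^2$ change of variable makes the invariant measure Lebesgue without changing the multipliers. Our result therefore applies when both the size and the position of the hole are measured by the invariant measure.

Each $A_a$ is now a number greater than one. Again $Q_j\subset Q_1$, and so
$$K=\sum_k(1-T_k+T_k')=\sum_{p\ge1}\Big(1-\sum_{p(a)=p}\frac1{A_a-1}\Big).$$
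We expand $1/(A_a-1)=\sum_{j\ge1}A_a^{-j}$ and regroup the terms according to $k=jp$. This changes the $L$th partial sum by at most $\sum_{k>L}T_k'$, which tends to zero. Hence
$$K=\sum_{k\ge1}\Big(1-\sum_{f^ka=a}\frac1{(f^k)'(a)}\Big)=-\lim_{z\uparrow1}\frac{d}{dz}\ln\big[(1-z)\zeta(z)\big],\tag{29}$$
where
$$\zeta(z)=\exp\sum_{k\ge1}\frac{z^k}k\sum_{f^ka=a}\frac1{(f^k)'(a)}$$
is the Ruelle zeta function [19]. For $x\mapsto sx \pmod 1$ with $s\ge2$, the inner sum is $1-s^{-k}$, and so $K=1/(s-1)$.

### C. Doubling map

On the circle, the doubling map has $K=1$, so $\langle\gamma\rangle=h+\frac32h^2+O(h^{2+\delta})$. The numerical average of Ref. [6] was taken over holes inside $[0,1]$, so to compare with it we must remove the holes that contain $0$.

Regard such a hole $H$ as a real interval around $0$. Half of its measure satisfies $2y\in H$. Any other $y\in H$ can return at time $k$ only if $2^ky\in H+l$ for an integer $l$ with $0<|l|\le2^{k+1}h$. For each $k$, such points have measure at most $4h^2$. Thus $R=h/2+O(Gh^2)$, and (20) gives $\gamma=h/2+O(G^2h^2)$.

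The removed positions have measure $h$. The average over holes inside $[0,1]$ is therefore
$$\frac{h+\frac32h^2-\frac12h^2}{1-h}+O(h^{2+\delta})=\bar\gamma+\frac32h^2+O(h^{2+\delta}).$$
This proves, for small $h$, the inequality observed in Ref. [6] for non-Markov holes.

## V. Maps with slower than expected escape

To make $K$ negative we need traces $T_k$ that are larger than one. Slipantschuk, Bandtlow and Just [24,25] showed that Blaschke products give expanding and Anosov maps whose spectra can be computed exactly. We use maps of this kind, and derive the traces directly. Let
$$b(z)=\frac{2z+1}{2+z},$$
which preserves the unit circle and has $b(0)=1/2$ and $|b'|\ge1/3$ for $|z|=1$.

Consider first the circle map $f(z)=z\,b(z^3)$. Its angular derivative is at least $2$, and it preserves Lebesgue measure because $f(0)=0$. The function $f^k(z)/z$ is a Blaschke product with value $2^{-k}$ at the origin. It therefore carries Lebesgue measure to the Poisson measure of the point $2^{-k}$. By the change of variables formula, $T_k$ is the density of this measure at $z=1$:
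$$T_k=\frac{1+2^{-k}}{1-2^{-k}}.\tag{30}$$
All multipliers of $f^k$ are at least $2^k$, so the inner sum in (29) is at least $(1-2^{-k})T_k=1+2^{-k}$. It follows that $K\le-1$.

For an invertible example, define $\varphi$ by $e^{2\pi i\varphi(x)}=z^2b(z^9)$ with $z=e^{2\pi ix}$, so that $\varphi'\ge5$. Consider the analytic area preserving map
$$f(x,y)=(\varphi(x)-y,\ x)\pmod1.\tag{31}$$
Its derivative maps the cone $|v_2|\le v_1$ strictly into itself and multiplies $v_1$ by at least $4$. The inverse map is conjugate to $f$ by exchanging $x$ and $y$, so $f$ is Anosov.

The points of $\operatorname{Fix}f^k$ correspond to the zeros of the map $\Phi:\mathbb T^k\to\mathbb T^k$ with components $\Phi_i=\varphi(x_i)-x_{i-1}-x_{i+1}$, indices being taken modulo $k$. Eliminating the second components in $\mathcal J_a$ gives $|\det D\Phi|=1/\omega_k(a)$. The matrix $D\Phi$ is diagonally dominant everywhere, so $\Phi$ is a covering map. It carries Lebesgue measure to a measure with a smooth density, whose value at $0$ is $T_k$. Summing the Fourier series of this density gives
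$$T_k=\sum_{n\in\mathbb Z^k}\ \prod_j\int_0^1e^{2\pi i[n_j\varphi(x)-(n_{j-1}+n_{j+1})x]}\,dx.$$

For $n_j>0$, the Taylor series of $(z^2b(z^9))^{n_j}$ begins with $2^{-n_j}z^{2n_j}$. The $j$th factor therefore vanishes unless $n_{j-1}+n_{j+1}\ge2n_j$. If $\max_jn_j>0$, a nonzero term must then have all its $n_j$ equal. By complex conjugation, the same is true if $\min_jn_j<0$. Thus $T_k=\sum_{n\in\mathbb Z}2^{-|n|k}$, which is (30) again.

A point of least period $p$ has eigenvalues $\mu$ and $1/\mu$ with $\mu\ge4^p$. Since $\omega_{jp}(a)^{-1}=\mu^j(1-\mu^{-j})^2\ge\mu^{j-1}\omega_p(a)^{-1}$, we have $\Delta_B(A_a)\le\omega_p(a)/(4^p-1)$ for every $B$. Equation (9) now gives
$$K\le\sum_{p\ge1}\Big(1-T_p+\frac{T_p}{4^p-1}\Big)=\sum_{p\ge1}\Big(\frac1{(2^p-1)^2}-\frac2{2^p-1}\Big)<-1.$$

We conclude that *for both of these maps, and for every convex hole shape, $\langle\gamma\rangle<h<\bar\gamma$ for all sufficiently small $h$.*

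## VI. Discussion and conclusions

We have proved that escape through Markov holes is faster than expected for all piecewise linear maps with full branches, with no restriction on the hole size. For smooth volume preserving hyperbolic maps of tori we have found the second order term of the average over a continuum of hole positions.

The two sums in Eq. (9) have different origins. The second measures the overcounting of points that return several times along one periodic orbit, and it is always positive. The first is the position average of a sum of correlation functions, of the kind that appears in the formal expansion of Ref. [8]. It vanishes for linear maps. When the $T_k$ are true traces of a transfer operator, as for analytic expanding maps [19], it equals $-\sum_j\lambda_j/(1-\lambda_j)$, summed over the eigenvalues other than one. A positive eigenvalue close to one therefore favours slow escape. The examples of Sec. V show that uniform hyperbolicity, analyticity and area preservation together do not imply (2).

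Several questions remain open. Our result for non-Markov holes is asymptotic, and it does not decide whether (2) holds for the doubling map at every hole size. It also leaves the sign undetermined when $K=0$. Finally, the proof of (4) uses the smoothness of $f$, so it does not apply to the diamond billiard, for which Ref. [6] reported the reverse inequality. The holes there are strips in phase space and do not shrink to points, so a different analysis of close returns would be needed.
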